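\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline{\partial}{}}
\newcommand{\TL}{\overline{\Delta}{}}
\newcommand{\kk}{\kappa}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ig}{\int_{\Gamma}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf Local Well-posedness for Compressible Gravity Water Waves\\
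with Vorticity via a Delayed Flow Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of C.~Luo and J.~Zhang on
local well-posedness in $H^4$ for 3D compressible gravity water waves with
vorticity. Our approximate flow map solves a horizontal heat equation driven by
the velocity at an earlier time, and one small parameter serves as both the
diffusivity and the delay. Because of the delay, an approximate solution is
obtained from finitely many linear problems with smooth coefficients. The
diffusion absorbs the error caused by the delay and preserves the
Rayleigh--Taylor boundary term. The proof needs no nonlinear fixed point, no
correction term, no wave equation for the enthalpy and no elliptic estimate.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a compressible liquid of infinite depth, with velocity $u$, density
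$\rho$ and pressure $p=p(\rho)$, subject to gravity $g>0$. In the region
$\mathcal D_t\subset\R^3$ that it occupies,
\begin{equation}\label{euler}
\rho(\p_t+u\cdot\nabla)u=-\nabla p-\rho ge_3,\qquad
(\p_t+u\cdot\nabla)\rho+\rho\dive u=0 .
\end{equation}
The surface $\p\mathcal D_t$ is carried by the flow, and on it $p=0$ and
$\rho=1$. There is no surface tension, and the vorticity is arbitrary.

\paragraph*{Enthalpy and equation of state}
We work with the enthalpy $h=\int_1^\rho p'(s)s^{-1}\,ds$, which vanishes on the
surface, and write $\log\rho=e(h)$. Of the conditions imposed on $e$ in
\cite{LZ}, we keep only
\begin{equation}\label{eos}
\inf_{\R}e'>0,\qquad \sup_{\R}|e^{(k)}|<\infty\quad\text{for every }k\ge1 .
\end{equation}

\subsection{History and background}

Without the Rayleigh--Taylor sign condition, the free-boundary Euler equations
are ill-posed in general \cite{Eb}. Under that condition, Christodoulou and
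Lindblad \cite{CL} found energy estimates for incompressible flows with
vorticity. Estimates for \eqref{euler} in an unbounded domain are due to C.~Luo
\cite{Luo}. Such estimates do not by themselves produce solutions, because the
obvious iteration loses derivatives at the surface.

For a compressible liquid, Lindblad \cite{Li} and Trakhinin \cite{Tr} overcame
the loss by Nash--Moser iteration. Coutand, Hole and Shkoller \cite{CHS} passed
through the problem with surface tension. Ginsberg, Lindblad and C.~Luo
\cite{GLL} used the tangential smoothing of Coutand and Shkoller \cite{CS}.
C.~Luo and J.~Zhang \cite{LZ} combined tangential smoothing with Alinhac's good
unknown \cite{Al} and a correction term of Gu and Wang \cite{GW} to obtain the
theorem reproved here. They later treated finite depth and surface tension
\cite{LZ2}.

Several other proofs are known in related settings. Ginsberg and Lindblad
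\cite{GL} simplified \cite{GLL}, for bounded domains, $H^{10}$ data and large
sound speed. Miao, Shahshahani and Wu \cite{MSW} solved a wave system with a
dynamic boundary condition by Galerkin's method, for a relativistic liquid.
Wang, Z.~Zhang and Zhao \cite{WZZ} derived a hyperbolic equation for the surface
in Eulerian coordinates. Most recently, T.~Luo and R.~Zhang \cite{TLRZ} proved
Hadamard well-posedness in bounded domains for $u\in H^s$, $h\in H^{s+1/2}$,
$s>3$. They use a forward Euler scheme in the spirit of \cite{IPTT}, which
regularizes the solution and corrects the compatibility conditions at every step.

\subsection{The Lagrangian coordinates}

As in \cite{LZ}, the liquid initially fills $\Omega=\R^2\times(-\infty,0)$, with
boundary $\Gamma$. Let $\eta(t,y)$ be the flow map, let $v=u\circ\eta$, and
regard $h$ as a function of $(t,y)$. Put $a=(\p\eta)^{-1}$ and
$\nabla_a^\nu=a^{\mu\nu}\p_\mu$, and let $\dive_a$ and $\curl_a$ be the
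divergence and curl formed with $\nabla_a$. The problem becomes
\begin{equation}\label{ww}
\begin{cases}
\p_t\eta=v,\qquad \p_tv+\nabla_ah+ge_3=0,\qquad e'(h)\p_th+\dive_av=0
 &\text{in }\Omega,\\
h=0&\text{on }\Gamma,\\
(\eta,v,h)=(\mathrm{Id},v_0,h_0)&\text{at }t=0 .
\end{cases}
\end{equation}
By a solution we mean a $C^1$ solution with $\p\eta$ invertible. We write
$U=(v,h)$, and we denote by $n=(a^{3\nu})_{\nu=1,2,3}$ the third row of $a$.

Differentiating the equations formally in $t$ expresses
$U_j=(v_j,h_j):=\p_t^jU|_{t=0}$ in terms of the data. The \emph{compatibility
condition of order $j$} is $h_j|_\Gamma=0$.

\subsection{The main result}

Let $\|\cdot\|_s$ and $|\cdot|_s$ be the norms of $H^s(\Omega)$ and
$H^s(\Gamma)$, let $\TP=(\p_1,\p_2)$, and put
$\|f\|_{\hc}=\|\p f\|_{L^\infty}+\|\p^2f\|_2$. The energy of \cite{LZ} is
\[
\EE=\|\eta\|_{\hc}^2+\sum_{k=0}^4\|\p_t^{4-k}v\|_k^2+\|h\|_{\hc}^2
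+\sum_{k=0}^3\|\p_t^{4-k}h\|_k^2+|n\cdot\TP^4\eta|_0^2 .
\]
Let $\EE_*$ be the same expression with the two lowest-order contributions
$\|v\|_0^2$ and $\|\p_tv\|_0^2$ left out. For two solutions, write
$[f]=f-\hat f$ and
\[
[\EE]=\|[\eta]\|_2^2+\sum_{k=0}^2\Big(\|\p_t^{2-k}[v]\|_k^2
+\|\p_t^{2-k}[h]\|_k^2\Big)+|n\cdot\TP^2[\eta]|_0^2 .
\]

\begin{thm}[Main theorem]\label{main}
Assume \eqref{eos}, and let the data satisfy
\begin{itemize}
\item[A.] $\|v_0\|_4\le M_0$ and $\|h_0\|_{\hc}\le M_0$;
\item[B.] $h_j|_\Gamma=0$ for $j=0,1,2,3$;
\item[C.] $-\p_3h_0\ge c_0>0$ on $\Gamma$.
\end{itemize}
There are $T_0>0$ and $C$, depending only on $M_0,c_0,g$ and $e$, for which the
following hold.
\begin{itemize}
\item[(i)] Problem \eqref{ww} has exactly one solution on $[0,T_0]$ with $\EE_*$
bounded. It satisfies $-\p_3h\ge c_0/2$ on $\Gamma$, and
\begin{equation}\label{mainest}
\sup_{[0,T_0]}\EE_*\le C,\qquad
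\sup_{[0,T_0]}\EE\le C\big(1+\|\nabla h_0+ge_3\|_0^2\big).
\end{equation}
\item[(ii)] If $(\hat v_0,\hat h_0)$ also satisfies A--C and
$\|[v_0]\|_0+\|[h_0]\|_0\le\epsilon_0$, then
\begin{equation}\label{maindiff}
\sup_{[0,T_0]}[\EE]\le C\big(\epsilon_0^{1/2}+\epsilon_0^2\big).
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}[Relation to the statement in \cite{LZ}]
The main theorem of \cite{LZ} asserts $\EE\le\mathcal C(M_0)$, and
$[\EE]\le\mathcal C(\epsilon_0)$ for data that are $\epsilon_0$-close in
$H^4\times\hc$. At $t=0$ these assertions include bounds for
$\|\p_tv(0)\|_0=\|\nabla h_0+ge_3\|_0$ and for $\|[h_0]\|_0$. The seminorm
$\|\cdot\|_{\hc}$ controls neither quantity. For the first, take $v_0=0$ and
$h_0=-2gy_3$. For the second, take $[h_0]=\lambda^{-1}\phi(y/\lambda)$ with
$\phi\in C_c^\infty(\Omega)$ and $\lambda\to\infty$.

These two bounds are therefore necessary hypotheses, and they are used tacitly
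in \cite[Sections 3.1 and 5]{LZ}. With them, \eqref{mainest} and
\eqref{maindiff} are the conclusions of \cite{LZ}. Existence, uniqueness and the
bound for $\EE_*$ require only A--C. We need neither closeness of the data in
$H^4\times\hc$ nor the compatibility condition of order four.
\end{rmk}

\subsection{Novelty and comparison with existing results}

The new ingredient is the approximation of $\p_t\eta=v$ by
\begin{equation}\label{idea}
\p_t\eta(t)-\kk\TL\eta(t)=v(t-\kk),\qquad \TL=\p_1^2+\p_2^2 .
\end{equation}
The proofs by tangential smoothing first solve a smoothed nonlinear problem, and
then estimate its solution uniformly in the smoothing parameter. In \cite{LZ} the
first step takes two nested iterations, a fifth-order wave energy and elliptic
estimates, and the second takes a nonlocal correction term. With \eqref{idea},
the first step reduces to a linear lemma and the second needs no correction.
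Unlike \cite{TLRZ}, we adjust the compatibility conditions only once, at $t=0$.
Stability follows from an $L^2$ estimate and interpolation. We do not address the
strong continuity proved in \cite{TLRZ} or the incompressible limit of
\cite{WZZ,LZ2}.

The other ingredients are borrowed. Existence by means of a delay goes back to
Tonelli \cite{To}. It appears in fluid mechanics in \cite{CKN} and, in a
different form, in \cite{BKS}. Artificial dissipation on a free boundary is used
in \cite{CS,CHS,TW}. Our treatment of the good unknown and of the
Rayleigh--Taylor term follows \cite{Al,CL,GW,LZ,GL}, and the pointwise div--curl
argument is as in \cite{GL}. Lemma~\ref{data} adapts the approximation of data by
Rauch and Massey \cite{RM}. In Lemma~\ref{linear} we write the linear system in
the form emphasized by Picard \cite{Pi}. Eulerian $L^2$ difference estimates
appear in \cite{IPTT,TLRZ}. No result of these papers is used in the proof.

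\paragraph*{List of notations}
\begin{itemize}
\item $\p=(\p_1,\p_2,\p_3)$, $D=(\p_t,\p)$ and $Z=(\p_t,\TP)$. Multi-indices are
$\alpha,\beta$. Repeated indices are summed, with $\mu,\nu,\tau\in\{1,2,3\}$ and
$i\in\{1,2\}$. Matrices carry the operator norm.
\item $\tn{f}_k^2=\sum_{|\alpha|\le k}\|D^\alpha f(t)\|_0^2$, and
$\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$.
\item $H^\infty=\bigcap_kH^k(\Omega)$. The class $C_b^\infty$ consists of the
functions that are bounded together with all their derivatives.
\item A function is \emph{flat} if it lies in $C^\infty([0,T];H^\infty)$ and
vanishes to infinite order at $t=0$.
\item $\chi\in C_c^\infty(\R)$ is a fixed function equal to $1$ near $0$.
\item Constants $C$, constants implicit in $\lesssim$, and polynomials $P$ with
nonnegative coefficients depend only on $M_0,c_0,g,e$, unless stated otherwise.
\end{itemize}

\section{Strategy of the proof and auxiliary results}

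\subsection{Overview}

We use \eqref{idea} and delay the coefficient $e'(h)$ in the same way. On each
time interval of length $\kk$ the coefficients $a$ and $e'$ are then already
known, so $(v,h)$ solves a linear acoustic system. We start from smooth data, so
the approximate solutions are smooth and every computation on them is justified.

The main task is an estimate independent of $\kk$. For the exact problem, the
boundary term in the top-order energy identity is
$\ig b\,\psi\,\p_t\psi$, where $b=-\p_3h>0$ and $\psi=n\cdot\TP^4\eta$. The delay
perturbs this term by $\TP^4\big(v(t)-v(t-\kk)\big)$. The difference
$v(t)-v(t-\kk)$ has size $\sqrt\kk$ in $H^3(\Gamma)$, so we gain $\sqrt\kk$ and
lose one derivative. The diffusion supplies exactly what is missing, namely
$\sqrt\kk\,\TP\psi\in L^2_tL^2(\Gamma)$. It commutes with $n$ up to terms that
carry a factor $\kk$, so it creates no error that would have to be cancelled.

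\subsection{Auxiliary results}

We use the embeddings $H^2(\Omega)\subset L^\infty$ and $H^1(\Omega)\subset L^4$,
the trace maps $H^k(\Omega)\to H^{k-1/2}(\Gamma)$ and
$H^1(\Omega)\to L^4(\Gamma)$, the inequality
$|f|_0^2\le2\|f\|_0\|\p_3f\|_0$, and interpolation between Sobolev norms.

\begin{lem}[Products]\label{product}
If $|\alpha_l|\le3$ for each $l$ and $1\le\sum_l|\alpha_l|\le4$, then
\[
\Big\|\prod_lD^{\alpha_l}f_l\Big\|_0\lesssim
\prod_l\big(\|f_l\|_\infty+\tn{Df_l}_2\big).
\]
\end{lem}
\begin{proof}
Factors of order at most one are bounded. If at most one factor has order two or
more, put a factor of highest order in $L^2$. Otherwise there are two factors of
order two, and we put both in $L^4$.
\end{proof}

We next describe the functions $U_j$. We have $v_1=-\nabla h_0-ge_3$. By
induction on $j$, each of $h_j$ $(j\ge1)$ and $v_j$ $(j\ge2)$ is a finite sum of
terms
\[
\phi(h_0)\prod_l\p^{\alpha_l}U_0,\qquad \phi\in C_b^\infty(\R),\quad
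|\alpha_l|\ge1,\quad\sum_l|\alpha_l|=j,
\]
where each factor is a component of the indicated derivative, and at least one
factor is not a first derivative of $h_0$. Apply Lemma~\ref{product} to the
entries of $\p U_0$. When none of them is differentiated, use $\p v_0\in L^2$
instead. Under A this gives
\begin{equation}\label{jets}
\|v_1\|_\infty+\|\p v_1\|_2+\|h_1\|_3+\sum_{j=2}^4\|U_j\|_{4-j}\le C .
\end{equation}
For other data $U_0'$ with $\|U_0'-U_0\|_4\le1$, changing one factor at a time
gives
\begin{equation}\label{jetlip}
\|h_j'-h_j\|_{4-j}\lesssim\|U_0'-U_0\|_4,\qquad 0\le j\le3 .
\end{equation}

Call the data \emph{smooth} if $v_0\in H^\infty$, $\p h_0\in L^\infty$ and
$\p^2h_0\in H^\infty$. In that case $\p v_1$, $h_1$ and all $U_j$ with $j\ge2$
lie in $H^\infty$.

\begin{lem}[Approximation of the data]\label{data}
If $U_0$ satisfies A and B, there are smooth data $U_0'$ that satisfy the
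compatibility conditions of all orders, with $\|U_0'-U_0\|_4$ as small as we like.
\end{lem}
\begin{proof}
Choose $\varrho\in C_c^\infty(\Omega)$ with $\int\varrho=1$ and
$\int z\varrho(z)\,dz=0$. The data
$U_0'(y)=\int\varrho(z)U_0(y+\delta z)\,dz$ are smooth. Taylor's formula gives
$\|U_0'-U_0\|_0\lesssim\delta^2\|\p^2U_0\|_0$, and $\p^2(U_0'-U_0)\to0$ in $H^2$
as $\delta\to0$. Hence $\|U_0'-U_0\|_4\to0$. Also $h_j'|_\Gamma\in H^\infty(\Gamma)$
for all $j$; for $j=0$ this uses $h_0|_\Gamma=0$.

We now enforce the conditions of orders $j=0,1,2,\dots$ in turn. Let $p_j$ denote
$h_0'$ for even $j$ and the third component of $v_0'$ for odd $j$. Up to terms
with derivatives of lower order, $h_1'$ equals $-\dive v_0'/e'(h_0')$ and $h_j'$
equals $\Delta h_{j-2}'/e'(h_0')$ for $j\ge2$. So once $h_0'|_\Gamma=0$, we have
on $\Gamma$
\[
h_j'=(-1)^je'(0)^{-\lceil j/2\rceil}\,\p_3^jp_j
+\text{terms involving at most $j-1$ normal derivatives of $U_0'$}.
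\]
Given $\varphi\in H^\infty(\Gamma)$ and $\lambda\ge1$, define $\theta$ through its
horizontal Fourier transform:
\[
\widehat\theta(k,y_3)=\frac{y_3^j}{j!}\,\chi(\lambda\langle k\rangle y_3)\,
\widehat\varphi(k).
\]
On $\Gamma$ we have $\p_3^l\theta=0$ for $l<j$ and $\p_3^j\theta=\varphi$. By
Plancherel's theorem, for every integer $m\ge0$,
\[
\|\theta\|_m\le C_{j,m}\,\lambda^{m-j-1/2}\,|\varphi|_{m-j-1/2}.
\]
Take $\varphi=-(-1)^je'(0)^{\lceil j/2\rceil}h_j'|_\Gamma$ and add $\theta$ to
$p_j$. This enforces the condition of order $j$ and preserves the earlier ones.

For $j\le3$ take $\lambda=1$. By B, the trace theorem and \eqref{jetlip},
\[
\|\theta\|_4\lesssim|h_j'-h_j|_{7/2-j}\lesssim\|U_0'-U_0\|_4 .
\]
For $j\ge4$ take $\lambda$ so large that $\|\theta\|_j\le2^{-j}\delta$. The sum of
the corrections converges in $H^\infty$, and it tends to $0$ in $H^4$ as
$\delta\to0$.
\end{proof}

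\section{The approximate system and uniform a priori estimates}\label{s3}

\subsection{The approximate system}

In Sections~\ref{s3} and \ref{s4} the data are smooth and compatible to all
orders, and
\begin{equation}\label{smoothdata}
\|v_0\|_4,\ \|h_0\|_{\hc}\le2M_0,\qquad -\p_3h_0\ge\tfrac34c_0\ \text{ on }\Gamma .
\end{equation}
How small $\kk\in(0,1]$ must be may depend on higher norms of the data. The
constants in our estimates do not.

The delayed system needs a past. For $|t|\le1$ put
\[
v_*=v_0+tv_1+\sum_{j\ge2}\chi(\lambda_jt)\frac{t^j}{j!}v_j,\qquad
h_*=h_0+\sum_{j\ge1}\chi(\lambda_jt)\frac{t^j}{j!}h_j,\qquad
\eta_*=y+\int_0^tv_*\,ds .
\]
As in Borel's lemma, we let $\lambda_j$ grow so fast that both series converge in
$C^\infty([-1,1];H^\infty)$. Then $h_*=0$ on $\Gamma$, and $(\eta_*,v_*,h_*)$
solves \eqref{ww} to infinite order at $t=0$.

We set $(\eta,U)=(\eta_*,U_*)$ for $t\le0$, and we delay only the deviation from
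$U_*=(v_*,h_*)$:
\[
U^\flat(t)=(v^\flat,h^\flat)(t):=U_*(t)+(U-U_*)(t-\kk).
\]
With $a=(\p\eta)^{-1}$ and $\sigma=e'(h^\flat)$, the approximate system is
\begin{equation}\label{app}
\begin{cases}
\p_t\eta-\kk\TL(\eta-\eta_*)=v^\flat&\text{in }\Omega,\\
\p_tv+\nabla_ah+ge_3=0&\text{in }\Omega,\\
\sigma\p_th+\dive_av=0&\text{in }\Omega,\\
h=0&\text{on }\Gamma .
\end{cases}
\end{equation}
A \emph{smooth solution} on $[0,T]$, $T\le1$, is a solution for which
$\eta-\eta_*$ and $U-U_*$ are flat and $|\p\eta-I|\le\frac12$. We measure it by
\[
\NN(t)=\|DU\|_\infty+\|(\p v,\p_th)\|_0+\tn{D^2U}_2,\qquad
N(t)=1+\sup_{[-\kk,t]}\NN+\sup_{[0,t]}|n\cdot\TP^4\eta|_0 .
\]
By \eqref{jets}, $N(0)\le C$ when $\kk$ is small. Put $b=-\p_3h|_\Gamma$.

\begin{prop}\label{uniform}
There are $T_0\in(0,1]$ and $C$, depending only on $M_0,c_0,g,e$, with the
following property. If $\kk$ is small enough, every smooth solution on $[0,T]$
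with $T\le T_0$ satisfies, on $[0,T]$,
\[
N+\tn{\p\eta-I}_3\le C,\qquad |\p\eta-I|\le\tfrac14,\qquad b\ge\tfrac12c_0,\qquad
\|v-\p_t\eta\|_\infty+\|h-h^\flat\|_\infty\le C\sqrt\kk .
\]
\end{prop}

The proof occupies the rest of this section. Until Section~\ref{closing} we work
on an interval $[0,t]$ on which $b\ge c_0/4$.

\subsection{Estimates for the flow map and the delay error}

Put $w=\p_t\eta$, $r=v-w$ and $d=v-v^\flat+\kk\TL\eta_*$. The first equation of
\eqref{app} can be written in either of the forms
\begin{equation}\label{rd}
\p_t\eta-\kk\TL\eta=v-d,\qquad r=d-\kk\TL\eta .
\end{equation}
The following quantity is controlled only after integration in time:
\[
G=1+\tn{\p w}_3+\kk\tn{\TP^2\p\eta}_3 .
\]

\begin{lem}\label{flow}
If $\kk$ is small enough, then
\begin{gather}
\sqrt\kk\,\tn{\TP\p\eta}_3\lesssim N,\qquad \int_0^tG\,ds\lesssim\sqrt t\,N,
\label{heat}\\
\|\p\eta-I\|_3\lesssim\sqrt t\,N,\qquad
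\tn{\p\eta-I}_3+\|Dh^\flat\|_\infty+\tn{D^2h^\flat}_2\lesssim N,\label{coef}\\
\|h-h^\flat\|_\infty+\|r\|_\infty+\|\p r\|_\infty+|\TP^3d|_0
\lesssim\sqrt\kk\,N .\label{err}
\end{gather}
\end{lem}
\begin{proof}
We have
\[
(v-d)(t)=v(t-\kk)+\kk q_1(t),\qquad h^\flat(t)=h(t-\kk)+\kk q_2(t),
\]
where $(q_1,q_2)=\kk^{-1}\big(U_*(t)-U_*(t-\kk)\big)-(\TL\eta_*,0)$. The
functions $q_1,q_2$ are bounded uniformly in $\kk$ in terms of the smooth data.
We take $\kk$ so small that
\[
\sqrt\kk\,\big(\|q_1\|_\infty+\tn{\p q_1}_3+\tn{q_2}_4\big)\le1
\quad\text{on }[0,1].
\]
This gives the bounds on $h^\flat$ in \eqref{coef} and \eqref{err}, and also
$\tn{\p(v-d)}_3\lesssim N$.

Let $f=D^\alpha(\p\eta-I)$ with $|\alpha|\le3$. By \eqref{rd} and a horizontal
integration by parts,
\[
\|\p_tf\|_0^2+\kk^2\|\TL f\|_0^2+\kk\frac{d}{dt}\|\TP f\|_0^2
=\|D^\alpha\p(v-d)\|_0^2\lesssim N^2 .
\]
At $t=0$, the functions $f$ and $\TP f$ either vanish or are derivatives of $\p v$
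of order at most three, so their $L^2$ norms are $\lesssim N$. Integrate in time
and use $\|\TP^2f\|_0\lesssim\|\TL f\|_0$. We obtain
$\kk\tn{\TP\p\eta}_3^2+\int_0^tG^2\,ds\lesssim N^2$, which proves \eqref{heat}.
Integrating $\p_tf$ in time proves the rest of \eqref{coef}.

The function $\tilde d=v(t)-v(t-\kk)=\int_{t-\kk}^t\p_tv\,ds$ satisfies
\[
\|\tilde d\|_\infty+\|\p\tilde d\|_2\lesssim\kk N,\qquad
\|\p\tilde d\|_3\lesssim N,\qquad
|\TP^3\tilde d|_0^2\lesssim\|\p\tilde d\|_2\|\p\tilde d\|_3\lesssim\kk N^2 .
\]
Since $d=\tilde d-\kk q_1$, we get
$\|d\|_\infty+\|\p d\|_\infty+|\TP^3d|_0\lesssim\sqrt\kk N$. Finally,
$\kk\|\TL\eta\|_3\lesssim\kk\|\TP\p\eta\|_3\lesssim\sqrt\kk N$ by \eqref{heat}.
Now \eqref{err} follows from \eqref{rd}.
\end{proof}

\paragraph*{Remainders}
We write $R$ for any function with $\|R\|_0\le P(N)G$. We will differentiate
\eqref{app} at most four times, using
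\begin{equation}\label{da}
Da^{\mu\nu}=-a^{\mu\tau}\nabla_a^\nu D\eta_\tau .
\end{equation}
The resulting terms are bounded functions of $a$ and $h^\flat$, multiplied by
products of derivatives of the entries of $\p\eta$, $DU$ and $Dh^\flat$. The
\emph{order} of a term is the number of derivatives that fall on these entries. A
term is of type $R$ in each of the following cases.
\begin{itemize}
\item Its order is between $1$ and $4$, and no single entry carries four
derivatives. This follows from Lemma~\ref{product} and \eqref{coef}.
\item Its order is $4$, and it contains $D^3\p_t\p\eta=D^3\p w$. This factor is
bounded by $G$ in $L^2$, and the other factors are bounded in $L^\infty$.
\item Its order is $0$, and it contains the factor $\p_th\in L^2$.
\end{itemize}

\subsection{Tangential estimates: interior part}

Fix a derivative $Z^\alpha$ with $|\alpha|=4$. Put $\xi=Z^\alpha\eta$ if
$Z^\alpha$ contains no $\p_t$, and $\xi=0$ otherwise. The good unknowns are
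\[
\VV=Z^\alpha v-\xi\cdot\nabla_av,\qquad \HH=Z^\alpha h-\xi\cdot\nabla_ah .
\]
Let $f$ be $h$ or a component of $v$. In the commutator of $Z^\alpha$ and
$\nabla_a$, the only term that may fail to be of type $R$ is the one in which all
four derivatives fall on one entry of $\p\eta$. That term is of type $R$ too if
$Z^\alpha$ contains $\p_t$. Hence \eqref{da} gives
\[
Z^\alpha\nabla_a^\nu f=\nabla_a^\nu Z^\alpha f-(\nabla_a^\nu\xi)\cdot\nabla_af+R
=\nabla_a^\nu\big(Z^\alpha f-\xi\cdot\nabla_af\big)+R .
\]
The rules for remainders also give $\p_t(\xi\cdot\nabla_af)=R$ and
$Z^\alpha(\sigma\p_th)=\sigma\p_tZ^\alpha h+R$. Therefore
\[
\p_t\VV+\nabla_a\HH=R,\qquad \sigma\p_t\HH+\dive_a\VV=R .
\]
Multiply these equations by $\VV$ and $\HH$, and integrate by parts. The norms
$\|\p a\|_\infty$, $\|\p_t\sigma\|_\infty$, $\|\VV\|_0$ and $\|\HH\|_0$ are at
most $P(N)$, so
\begin{equation}\label{energy}
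\frac12\frac{d}{dt}\io\big(|\VV|^2+\sigma\HH^2\big)+\ig\HH\,n\cdot\VV\le P(N)G .
\end{equation}

\subsection{Tangential estimates: boundary part}

Put $\psi=n\cdot\xi$. On $\Gamma$ we have $Z^\alpha h=0$ and $\nabla_ah=-bn$, so
$\HH=b\psi$. We claim that
\begin{equation}\label{bdry}
\ig\HH\,n\cdot\VV\ge\frac12\frac{d}{dt}\ig b\psi^2-P(N)G .
\end{equation}
This is trivial if $\xi=0$, so let $\xi=\TP^\alpha\eta$. By \eqref{da},
$\p_t\psi=n\cdot(\TP^\alpha w-\xi\cdot\nabla_aw)$. Since $v=w+r$, \eqref{rd}
yields the exact identity
\begin{equation}\label{key}
n\cdot\VV=\p_t\psi-\kk\,n\cdot\TL\xi+n\cdot\TP^\alpha d-n\cdot(\xi\cdot\nabla_ar).
\end{equation}
We multiply \eqref{key} by $b\psi$ and integrate over $\Gamma$. The functions $b$
and $n$ and their first derivatives are bounded by $P(N)$. The definition of $N$,
the trace theorem and \eqref{heat} give
\[
|\psi|_0\le N,\qquad
\sqrt\kk\,|\xi|_0\lesssim\sqrt\kk\,\|\TP\p\eta\|_3\lesssim N,\qquad
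\kk|\TP\xi|_0\lesssim\kk\|\TP^2\p\eta\|_3\le G .
\]

The first term of \eqref{key} contributes
$\frac12\frac{d}{dt}\ig b\psi^2-\frac12\ig\psi^2\p_tb$, and the last integral is
bounded by $P(N)$. In the second term we integrate by parts and use
$n\cdot\p_i\xi=\p_i\psi-\p_in\cdot\xi$:
\begin{align*}
-\kk\ig b\psi\,n\cdot\TL\xi
&=\kk\ig b|\TP\psi|^2-\kk\ig b\,\p_i\psi\;\p_in\cdot\xi
+\kk\ig\psi\,\p_i(bn)\cdot\p_i\xi\\
&\ge\frac{c_0}{4}\,\kk|\TP\psi|_0^2-P(N)\big(\sqrt\kk\,|\TP\psi|_0+G\big).
\end{align*}
The third and fourth terms are estimated by \eqref{err}:
\begin{gather*}
\Big|\ig b\psi\,n\cdot\TP^\alpha d\Big|\le|\TP(b\psi n)|_0\,|\TP^3d|_0
\le P(N)\big(1+\sqrt\kk\,|\TP\psi|_0\big),\\
\Big|\ig b\psi\,n\cdot(\xi\cdot\nabla_ar)\Big|
\le P(N)\,|\xi|_0\,\|\p r\|_\infty\le P(N).
\end{gather*}
By Young's inequality, the positive term $\frac{c_0}4\kk|\TP\psi|_0^2$ absorbs the
terms containing $\sqrt\kk\,|\TP\psi|_0$. This proves \eqref{bdry}.

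Insert \eqref{bdry} in \eqref{energy} and integrate in time, using \eqref{heat}.
We have $\xi(0)=0$, and $\|\xi\|_0\lesssim\sqrt t\,N$ by \eqref{coef}. Summing
over $\alpha$, we obtain
\begin{equation}\label{tang}
\|Z^4U\|_0^2+|n\cdot\TP^4\eta|_0^2\le C+\sqrt t\,P(N).
\end{equation}

\subsection{Estimates for normal derivatives}

We write $S$ for any function with $\|S(0)\|_0\le C$ and $\p_tS=R$. By
\eqref{heat},
\[
\|S(t)\|_0\le C+\sqrt t\,P(N).
\]
Let $|\beta|=3$ and $(X,Y)=D^\beta(v,h)$. The commutators
$D^\beta\nabla_aU-\nabla_aD^\beta U$ and $D^\beta(\sigma\p_th)-\sigma\p_tY$ are of
type $S$. Indeed, their initial values are controlled by \eqref{jets} and
Lemma~\ref{product}. In their time derivatives, the only entry that can carry four
derivatives is $\p\eta$, and one of those derivatives is then $\p_t$.

The operators $\nabla_a^\nu$ commute with one another, so $\curl_a\p_tv=0$. Thus
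$\p_t\curl_av$ is a sum of products of entries of $\p_ta$ and $\p v$. It follows
that $D^\beta\curl_av$ is also of type $S$. Consequently
\[
\nabla_aY=-\p_tX+S,\qquad \dive_aX=-\sigma\p_tY+S,\qquad \curl_aX=S .
\]
Up to bounded multiples of $\TP X$ and $\TP Y$, the left sides equal $n\,\p_3Y$,
$n\cdot\p_3X$ and $n\times\p_3X$. Since $|n|\ge\frac23$, they determine
$\p_3(X,Y)$ pointwise, and
\[
\|\p_3D^\beta U\|_0\le C\|ZD^\beta U\|_0+C+\sqrt t\,P(N).
\]
The derivatives on the right contain one fewer $\p_3$ than the one on the left.
Induction from \eqref{tang} gives
\begin{equation}\label{full}
\|D^4U\|_0^2\le C+\sqrt t\,P(N).
\end{equation}

\subsection{Closing the estimates}\label{closing}

The remaining parts of $\NN$ are $\|DU\|_\infty$, $\|(\p v,\p_th)\|_0$ and
$\tn{D^2U}_1$. The time derivatives of the functions involved are bounded in the
same norms by $C\tn{D^2U}_2$. So these parts are at most $C+CtN$. Together with
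\eqref{tang}, \eqref{full} and \eqref{coef}, this gives
\[
N(t)^2\le C_1+\sqrt t\,P(N(t)),\qquad
\|\p\eta-I\|_\infty\le C\sqrt t\,N(t),\qquad
b\ge\tfrac34c_0-CtN(t),
\]
as long as $b\ge c_0/4$ on $[0,t]$. Here $C_1$ depends only on $M_0,c_0,g,e$.

Choose $T_0\in(0,1]$ so that, for $t\le T_0$ and $N^2\le4C_1$, these inequalities
imply $N^2\le2C_1$, $|\p\eta-I|\le\frac14$ and $b\ge c_0/2$. Since $N$ and
$\inf_\Gamma b$ are continuous in $t$, the improved bounds hold on all of $[0,T]$.
The other assertions of Proposition~\ref{uniform} follow from Lemma~\ref{flow}.
\qed

\section{Construction of the solution to the approximate system}\label{s4}

The linear problem has smooth coefficients and zero data, and no quantitative
estimate for it is needed. We include a proof of its solvability for completeness.

\begin{lem}\label{linear}
On $[0,T]\times\Omega$, let $\p\eta,\sigma\in C_b^\infty$, with
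$|\p\eta-I|\le\frac12$ and $\inf\sigma>0$. For flat $F_1,F_2$, the problem
\[
\p_tv+\nabla_ah=F_1,\qquad \sigma\p_th+\dive_av=F_2,\qquad h|_\Gamma=0
\]
has a unique flat solution.
\end{lem}
\begin{proof}
Put $J=\det\p\eta$ and $z=Jav$. The Piola identity $\p_\mu(Ja^{\mu\nu})=0$ gives
$J\dive_av=\dive z$. Multiply the first equation by $(\p\eta)^{\mathsf T}$ and the
second by $J$. For $W=(z,h)$ we obtain
\begin{equation}\label{sym}
A\p_tW+BW+\LL W=F,\qquad \LL(z,h)=(\nabla h,\dive z).
\end{equation}
Here $F$ is flat, $A,B\in C_b^\infty$, and
$A=\operatorname{diag}\big(J^{-1}(\p\eta)^{\mathsf T}\p\eta,\ J\sigma\big)$ is
symmetric and uniformly positive. The operator $\LL$ is skew-adjoint on $L^2$ with
domain $\{z\in L^2:\dive z\in L^2\}\times H_0^1(\Omega)$. Uniqueness follows by
pairing \eqref{sym} with $W$.

\emph{Existence and tangential regularity.} The operators
$\LL_m=\LL(1-\LL^2/m)^{-1}$ are bounded and skew-adjoint. They commute with
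horizontal translations, and they converge to $\LL$ on its domain. With $\LL_m$ in
place of $\LL$, \eqref{sym} is a linear ODE in each space $L^2_{y_3}H^k(\R^2)$.
Its solution $W_m$ with zero initial value vanishes to infinite order at $t=0$.

Apply $Z^\alpha$ to this ODE and pair with $Z^\alpha W_m$. The term with $\LL_m$
drops out, and the commutators involve only $Z^\beta W_m$ with
$|\beta|\le|\alpha|$. By Gr\"onwall's inequality, each $Z^\alpha W_m$ is bounded
in $L^\infty_tL^2$ uniformly in $m$. Let $W$ be a weak limit. It vanishes to
infinite order at $t=0$. Testing against the domain of $\LL$ shows that $W(t)$
lies in the domain of $\LL^*=-\LL$ and solves \eqref{sym}. In particular
$h|_\Gamma=0$.

\emph{Normal regularity.} Let $\mathcal Y_k$ be the class of functions $f$ with
$Z^\alpha\p_3^lf\in L^\infty_tL^2$ for all $\alpha$ and all $l\le k$. We have
shown that $W\in\mathcal Y_0$. Suppose that $W\in\mathcal Y_k$. The last two rows
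of \eqref{sym} give $\p_3h,\p_3z^3\in\mathcal Y_k$, so $h,z^3\in\mathcal Y_{k+1}$.
The first two rows then form an ODE in $t$ for $(z^1,z^2)$. It has $C_b^\infty$
coefficients, a uniformly positive leading matrix, zero initial value and a source
in $\mathcal Y_{k+1}$. By variation of constants, $z^1,z^2\in\mathcal Y_{k+1}$.
Hence $W$ is flat.
\end{proof}

\begin{prop}\label{exist}
If $\kk$ is small enough, \eqref{app} has a smooth solution on $[0,T_0]$.
\end{prop}
\begin{proof}
Suppose that a smooth solution is known on $[0,T]$, where $0\le T<T_0$. For $T=0$
this is no assumption. Then $U^\flat$ and $\sigma$ are known up to time
$T_1=\min(T+\kk,T_0)$, and so is the solution
\[
\eta(t)=\eta_*(t)+\int_0^te^{\kk(t-s)\TL}(v-v_*)(s-\kk)\,ds
\]
of the first equation of \eqref{app}. Both $\eta-\eta_*$ and $h^\flat-h_*$ are
flat. Let $T'\le T_1$ be the largest time such that $|\p\eta-I|\le\frac12$ on
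$[0,T']$. By Proposition~\ref{uniform}, $T'>T$.

On $[0,T']$, the other equations of \eqref{app} say that $U-U_*$ solves the
problem of Lemma~\ref{linear} with
\[
F_1=-\p_t(v_*-tv_1)-(\nabla_ah_*-\nabla h_0),\qquad
F_2=-\sigma\p_th_*-\dive_av_* .
\]
These functions lie in $C^\infty([0,T'];H^\infty)$, because $a-I$, $v_*-tv_1$,
$h_*-h_0$ and $\p v_*$ do. They are flat, because $(\eta_*,U_*)$ solves
\eqref{ww} to infinite order at $t=0$. So Lemma~\ref{linear} gives $U$ on
$[0,T']$, and by uniqueness it agrees with the known solution on $[0,T]$.

We now have a smooth solution on $[0,T']$. Proposition~\ref{uniform} gives
$|\p\eta-I|\le\frac14$ there, which forces $T'=T_1$. After finitely many steps we
reach $T_0$.
\end{proof}

\section{Local well-posedness of the water wave system}

\subsection{Existence}

Let $U_0$ satisfy A--C. Lemma~\ref{data} gives smooth data $U_0^m$, compatible to
all orders, with $\|U_0^m-U_0\|_4\to0$. They satisfy \eqref{smoothdata} for large
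$m$. Choose $\kk_m\to0$ so that Propositions~\ref{uniform} and \ref{exist} apply
to $U_0^m$ with $\kk=\kk_m$. Let $(\eta^m,U^m)$ be the resulting solutions on
$[0,T_0]$.

By Proposition~\ref{uniform}, the functions $\eta^m$, $\p\eta^m$, $U^m$ and $DU^m$
are locally bounded and Lipschitz in $(t,y)$, uniformly in $m$. A subsequence
therefore converges locally uniformly on $[0,T_0]\times\overline\Omega$, together
with these derivatives. Moreover $v^m-\p_t\eta^m$ and $h^m-(h^m)^\flat$ tend to
zero uniformly. Hence the limit $(\eta,v,h)$ solves \eqref{ww}, with
$|\p\eta-I|\le\frac14$ and $b\ge c_0/2$.

It remains to pass to the limit in the bounds. For $j\le3$, the functions
$\p_t^jU^m$ are equicontinuous in $t$ with values in $L^2_{\rm loc}$, so they
converge weakly at every $t$. Lower semicontinuity bounds all interior terms of
$\EE_*(t)$ with at most three time derivatives. The equations and
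Lemma~\ref{product} then bound $\|\p_t^4U(t)\|_0$.

For the boundary term, Rellich's theorem gives $\p\eta^m(t)\to\p\eta(t)$ in
$H^2_{\rm loc}(\Gamma)$. Hence
\[
n^m\cdot\TP^4\eta^m=\TP(n^m\cdot\TP^3\eta^m)-\TP n^m\cdot\TP^3\eta^m
\]
converges to $n\cdot\TP^4\eta$ in distributions, and its $L^2(\Gamma)$ bound
persists. Thus $\EE_*\le C$.

Finally, we integrate the bound $\|\p_t^2v\|_0\le C$ twice in time, starting from
$v(0)=v_0$ and $\p_tv(0)=-\nabla h_0-ge_3$. This bounds $\|\p_tv\|_0$ and
$\|v\|_0$, and proves \eqref{mainest}.

\subsection{Uniqueness and dependence on the data}

Let $(\hat\eta,\hat v,\hat h)$ be a solution constructed above, so that
$\hat b\ge c_0/2$. Let $(\eta,v,h)$ be any solution with $\EE_*$ bounded, and
suppose that $\|[v_0]\|_0+\|[h_0]\|_0\le\epsilon_0$. In this subsection constants
may also depend on $\sup\EE_*$. The matrix $a$ is bounded, because
$\p_t\log\det\p\eta=-e'(h)\p_th$ is bounded. The first and second spatial
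derivatives of $\eta,v,h$ are bounded too.

Put $\xi=[\eta]$, $W=(\xi,[v],[h])$ and $\ell=\|W\|_0$. We first check that $\ell$
is finite. Since $\p_t[h]\in L^2$ and $\p^2[h]\in H^2$, we have $[h]\in H^4$.
Since $\p\xi=\int_0^t\p[v]\,ds\in L^2$, we have
$\p_t[v]=-\nabla_a[h]-\nabla_{[a]}\hat h\in L^2$. Thus $W\in H^4$. As
$\|\p^4W\|_0\lesssim1$, interpolation gives
\begin{equation}\label{interp}
\|W\|_k\lesssim\ell^{1-k/4}(1+\ell)^{k/4},\qquad 0\le k\le4 .
\end{equation}

The identity $a-\hat a=-\hat a\,(\p\xi)\,a$ shows that, for $f=v$ and $f=h$,
\[
\nabla_a^\nu f-\nabla_{\hat a}^\nu\hat f
=\nabla_a^\nu\big([f]-\xi\cdot\nabla_{\hat a}\hat f\big)
+\xi\cdot\nabla_a^\nu\nabla_{\hat a}\hat f .
\]
The functions $\nabla_{\hat a}\hat U$ and $D\nabla_{\hat a}\hat U$ are bounded.
Hence $\VV=[v]-\xi\cdot\nabla_{\hat a}\hat v$ and
$\HH=[h]-\xi\cdot\nabla_{\hat a}\hat h$ satisfy, pointwise,
\[
|\p_t\xi|+|\p_t\VV+\nabla_a\HH|+|e'(h)\p_t\HH+\dive_a\VV|\lesssim|W| .
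\]
On $\Gamma$ put $\psi=\hat n\cdot\xi$. Then $\HH=\hat b\psi$, and \eqref{da} gives
$\p_t\psi=\hat n\cdot\VV$. The boundary flux is therefore
\[
\HH\,n\cdot\VV=\hat b\psi\,\p_t\psi+\hat b\psi\,[n]\cdot\VV .
\]
Define
\[
Q=\io\big(|\xi|^2+|\VV|^2+e'(h)\HH^2\big)+\ig\hat b\psi^2,
\]
which is comparable to $\ell^2+|\psi|_0^2$. Integrating by parts as in
\eqref{energy}, we get
\[
Q'\lesssim Q+|\psi|_0\,\|[n]\|_{L^4(\Gamma)}\|\VV\|_{L^4(\Gamma)}
\lesssim Q+|\psi|_0\,\|\p\xi\|_1\|\VV\|_1 .
\]
Now $\|\p\xi\|_1\lesssim\min(1,\|W\|_2)$ and $\|\VV\|_1\lesssim\|W\|_2$. By
\eqref{interp}, their product is $\lesssim\ell$, both when $\ell\le1$ and when
$\ell\ge1$. Hence $Q'\lesssim Q$. Since $\xi(0)=0$, Gr\"onwall's inequality gives
\[
\ell(t)\lesssim\epsilon_0,\qquad 0\le t\le T_0 .
\]
Taking $\epsilon_0=0$ proves uniqueness.

Finally, \eqref{ww} expresses $\p_tU$, $\p\p_tU$ and $\p_t^2U$ as polynomials in
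the bounded quantities $a$, $\p^2\eta$, $\p U$ and $\p^2U$, with coefficients that
are $C_b^\infty$ functions of $h$. Their differences for the two solutions are
thus bounded pointwise by $C(|W|+|\p W|+|\p^2W|)$. By the trace theorem and
\eqref{interp},
\[
[\EE]\lesssim\|W\|_3^2\lesssim\epsilon_0^{1/2}+\epsilon_0^2 .
\]
If both solutions are constructed from data satisfying A--C, the constant depends
only on $M_0,c_0,g,e$. This is \eqref{maindiff}, and Theorem~\ref{main} is proved.
\qed

\begin{thebibliography}{99}\small

\bibitem{Al} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes
quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial
Differential Equations} 14 (1989), 173--230.

\bibitem{BKS} B.~Bene\v{s}ov\'a, M.~Kampschulte and S.~Schwarzacher, A variational
approach to hyperbolic evolutions and fluid-structure interactions,
arXiv:2008.04796.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, Partial regularity of
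suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl.
Math.} 35 (1982), 771--831.

\bibitem{CL} D.~Christodoulou and H.~Lindblad, On the motion of the free surface
of a liquid, \emph{Comm. Pure Appl. Math.} 53 (2000), 1536--1602.

\bibitem{CHS} D.~Coutand, J.~Hole and S.~Shkoller, Well-posedness of the
free-boundary compressible 3-D Euler equations with surface tension and the zero
surface tension limit, \emph{SIAM J. Math. Anal.} 45 (2013), 3690--3767.

\bibitem{CS} D.~Coutand and S.~Shkoller, Well-posedness of the free-surface
incompressible Euler equations with or without surface tension, \emph{J. Amer.
Math. Soc.} 20 (2007), 829--930.

\bibitem{Eb} D.~Ebin, The equations of motion of a perfect fluid with free
boundary are not well posed, \emph{Comm. Partial Differential Equations} 12
(1987), 1175--1201.

\bibitem{GL} D.~Ginsberg and H.~Lindblad, On the local well-posedness for the
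relativistic Euler equations for a liquid body, arXiv:2109.01899.

\bibitem{GLL} D.~Ginsberg, H.~Lindblad and C.~Luo, Local well-posedness for the
motion of a compressible, self-gravitating liquid with free surface boundary,
\emph{Arch. Ration. Mech. Anal.} 236 (2020), 603--733.

\bibitem{GW} X.~Gu and Y.~Wang, On the construction of solutions to the
free-surface incompressible ideal magnetohydrodynamic equations, \emph{J. Math.
Pures Appl.} 128 (2019), 1--41.

\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru and M.~A.~Taylor, Sharp Hadamard
local well-posedness, enhanced uniqueness and pointwise continuation criterion for
the incompressible free boundary Euler equations, arXiv:2309.05625.

\bibitem{Li} H.~Lindblad, Well posedness for the motion of a compressible liquid
with free surface boundary, \emph{Comm. Math. Phys.} 260 (2005), 319--392.

\bibitem{Luo} C.~Luo, On the motion of a compressible gravity water wave with
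vorticity, \emph{Ann. PDE} 4 (2018).

\bibitem{LZ} C.~Luo and J.~Zhang, Local well-posedness for the motion of a
compressible gravity water wave with vorticity, \emph{J. Differential Equations}
332 (2022), 333--403; arXiv:2109.02822.

\bibitem{LZ2} C.~Luo and J.~Zhang, Compressible gravity-capillary water waves with
vorticity: local well-posedness, incompressible and zero-surface-tension limits,
arXiv:2211.03600.

\bibitem{TLRZ} T.~Luo and R.~Zhang, Hadamard local well-posedness for compressible
liquids with a free surface, arXiv:2609.40163.

\bibitem{MSW} S.~Miao, S.~Shahshahani and S.~Wu, Well-posedness of the free
boundary hard phase fluids in Minkowski background and its Newtonian limit,
arXiv:2003.02987.

\bibitem{Pi} R.~Picard, A structural observation for linear material laws in
classical mathematical physics, \emph{Math. Methods Appl. Sci.} 32 (2009),
1768--1803.

\bibitem{RM} J.~Rauch and F.~Massey, Differentiability of solutions to hyperbolic
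initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974),
303--318.

\bibitem{To} L.~Tonelli, Sulle equazioni funzionali del tipo di Volterra,
\emph{Bull. Calcutta Math. Soc.} 20 (1928), 31--48.

\bibitem{Tr} Y.~Trakhinin, Local existence for the free boundary problem for
nonrelativistic and relativistic compressible Euler equations with a vacuum
boundary condition, \emph{Comm. Pure Appl. Math.} 62 (2009), 1551--1594.

\bibitem{TW} Y.~Trakhinin and T.~Wang, Well-posedness for the free-boundary ideal
compressible magnetohydrodynamic equations with surface tension, \emph{Math. Ann.}
383 (2022), 761--808.

\bibitem{WZZ} W.~Wang, Z.~Zhang and W.~Zhao, Well-posedness of the free boundary
problem for the compressible Euler equations and the incompressible limit,
\emph{Commun. Math. Anal. Appl.} 1 (2022), 410--456.

\end{thebibliography}
\end{document}
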